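\documentclass{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cases,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\bt}{\bar\tau}
\newcommand{\bz}{\bar\zeta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sT}{\mathsf T}
\newcommand{\sY}{\mathsf Y}

\title{Non-uniqueness of strong solutions\\ of one-dimensional free-congested equations}
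\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the one-dimensional Navier--Stokes equations with a maximal density constraint and without external force. They couple a pressureless compressible phase with an incompressible congested phase.

We prove that the Cauchy problem is ill-posed even for $C^\infty$ data and strong solutions. We construct smooth data, arbitrarily close to a constant state and congested at a single point, from which two global solutions emanate. The first is $C^\infty$ and is never congested at positive times. The second is Lipschitz, has a bounded pressure, satisfies the energy equality, and contains infinitely many thin congested zones with smooth boundaries. Neither solution involves an impact. Hence weak-strong uniqueness fails, and no collision law can restore uniqueness. Smooth data with two such solutions on a short time interval are dense in $L^q_{\rm loc}\times L^\infty$, $q<\infty$, among bounded uniformly continuous data. The proof rests on the amplification of pressure impulses by fast congested zones, and on a free boundary problem in which the initial density is one of the unknowns.
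\end{abstract}

\section{Introduction}

This article deals with the question of uniqueness for the constrained fluid system
\begin{subnumcases}{\label{eq:NS}}
\p_t v-\p_x u=0,\\
\p_t u+\p_x p-\mu\,\p_x\Big(\frac1v\p_x u\Big)=0,\\
v\geq1,\quad (v-1)p=0,\quad p\geq0,\\
v_{|t=0}=v^0,\quad u_{|t=0}=u^0,
\end{subnumcases}
set on $t>0$, $x\in\R$. Here $x$ is the Lagrangian mass variable, $v$ the specific volume, $u$ the velocity and $\mu>0$ the viscosity. The pressure $p$ obeys no equation of state. It vanishes in the free zone $\{v>1\}$, and in the congested zone $\{v=1\}$ it is the reaction which prevents further compression. Such \emph{hard congestion} models describe saturated mixtures \cite{BBCR}, crowds and granular flows.

\medskip
Global weak solutions were constructed by Lions and Masmoudi \cite{LM} as limits of barotropic flows, and later as limits of flows with a singular pressure \cite{BPZ,PZ}. These compactness arguments say nothing about uniqueness. The study of regular solutions with both phases is due to Dalibard and Perrin. After identifying partially congested travelling waves in \cite{DP1}, they proved in \cite{DP2} that perturbations of these waves in the free zone generate a unique solution with one advancing, non-degenerate interface, which is global for small perturbations. They describe the theory of regular solutions for general data as largely open.

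For first order congestion models, in which the velocity is a projected drift, uniqueness is known \cite{DM,KMW}. With inertia the picture is different. Weak solutions of the inviscid version of \eqref{eq:NS} \cite{Ber} are not unique, because the equations do not say whether two colliding blocks stick or rebound \cite{MP}. The pressure is then a Dirac mass in time, and the natural remedy is to add a collision law, as in the recent derivation of that model from inelastic particles \cite{Per}. Non-uniqueness of weak solutions is also known for the hard congestion limit of the dissipative Aw--Rascle system \cite{CMPZ}. One could therefore hope that solutions of \eqref{eq:NS} are unique as long as no collision occurs, or at least that a $C^\infty$ solution is the only solution with its data.

\medskip
We show that both statements are false. A global $C^\infty$ solution with zero pressure can share its data with a second solution whose velocity is Lipschitz and whose pressure is bounded. This is the regularity of the travelling waves themselves. The second solution has infinitely many congested zones, which accumulate at one point of the initial line. Each of them appears only because of the pressure exerted by the earlier ones.

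The closest antecedents come from the mechanics of a point mass above a wall. Bressan \cite{Bre} and Schatzman \cite{Sch} found that impacts accumulating at the initial time destroy uniqueness for a suitable $C^\infty$ external force; see Ballard \cite{Bal} for inelastic impacts, and for uniqueness with analytic data. We borrow from these works the idea of an infinite chain of contacts. Here, however, there is neither a force nor an impact. The oscillations must be generated by the viscous flow from its initial data, without creating unwanted congestion, and the amplification along the chain has a different, parabolic origin. We also mention that for parabolic equations with hysteresis, uniqueness has been proved under a transversality assumption \cite{GT}, which plays the same role as the non-degeneracy assumption of \cite{DP2}.

\section{Main results and strategy}\label{sec:results}

Thanks to the scaling $(v,u,p)\mapsto(v,\mu u,\mu^2p)(\mu t,x)$, we take $\mu=1$. A \emph{strong solution} on $[0,T]$ is a distributional solution of \eqref{eq:NS} such that
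\[
v,\ u\in W^{1,\infty}((0,T)\times\R),\qquad p\in L^\infty((0,T)\times\R).
\]
It is global if this holds for every $T$. The stress $\sigma:=\p_xu/v-p$ then satisfies $\p_x\sigma=\p_tu\in L^\infty$. Since $\p_xu=\p_tv=0$ a.e.\ on $\{v=1\}$, every strong solution satisfies the local energy equality
\[
\p_t\frac{u^2}2-\p_x(\sigma u)+\frac{(\p_xu)^2}v=0 .
\]
We write $C_b^\infty$ for the smooth functions which are bounded together with each of their derivatives.

\begin{thm}[Two global solutions]\label{thm:main}
Let $k\in\mathbb N$ and $\ep>0$. There exist $v^0,u^0\in C_b^\infty(\R)$, having limits at $\pm\infty$, with
\[
\|v^0-1\|_{C^k(\R)}+\|u^0\|_{C^k(\R)}\leq\ep,\qquad v^0(x)>1\quad\text{for all }x\neq0,
\]
for which \eqref{eq:NS} has the following two global strong solutions:
\begin{enumerate}[(i)]
\item a solution $(v^f,u^f,0)$ which is $C^\infty$ up to $t=0$ and satisfies $v^f(t,x)>1$ for all $t>0$, $x\in\R$;
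\item a solution $(v,u,p)$ for which $\{p>0\}$ is an infinite union of disjoint bounded open sets. Each of them lies between two $C^\infty$ curves, and they accumulate at $(t,x)=(0,0)$ and nowhere else.
\end{enumerate}
In particular, the two solutions differ on $[0,T]\times\R$ for every $T>0$.
\end{thm}

The phenomenon is not confined to a neighbourhood of a constant state.

\begin{thm}[Density of the data]\label{thm:dense}
Let $v^\star\geq1$ and $u^\star$ be bounded and uniformly continuous on $\R$, and let $\ep>0$. There exist $T>0$ and $v^0,u^0\in C^\infty_b(\R)$ with
\[
|u^0-u^\star|\leq\ep\ \text{ and }\ 1\leq v^0\leq v^\star+\ep\quad\text{on }\R,\qquad |v^0-v^\star|\leq\ep\quad\text{for }|x|\geq\ep,
\]
for which \eqref{eq:NS} has two strong solutions on $[0,T]$ with the properties (i) and (ii).
\end{thm}

We work throughout with the stress. In the free zone, \eqref{eq:NS} becomes
\be\label{eq:free}
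\p_t\sigma=\frac1v\p_x^2\sigma-\sigma^2,\qquad \p_t\ln v=\sigma,
\ee
while in a congested zone $\sigma=-p$ is affine in $x$. Our congested zones are \emph{lenses}
\[
\{(t,x):\ \zeta(t)<x<\zeta(t)+\ell(\zeta(t))\},
\]
where $\zeta$ is an increasing $C^1$ function and $\ell\geq0$ is a small smooth bump. Matter enters a lens on its right and is released on its left. The superscripts $-$ and $+$ denote the traces from the free zone on the left and on the right.

\begin{lem}\label{lem:suff}
Consider disjoint lenses in $(0,1)\times\R$ which accumulate only at the origin. Let $(\sigma,v)$ solve \eqref{eq:free} outside them. Assume that $\sigma,\p_t\sigma,\p_x\sigma,\p_x^2\sigma$ are bounded and continuous up to the boundary, and that $v$, extended by $1$ in the lenses, is bounded, Lipschitz and $\geq1$. Assume that on each lens $\p_x\sigma^-<0$ and
\be\label{eq:jump}
\sigma^-=0,\qquad \sigma^+=\sigma^-+L\,\p_x\sigma^-,\qquad \p_x\sigma^+=\p_x\sigma^-+bL\,\p_x^2\sigma^-,
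\ee
where $L=\ell(\zeta)$ and $b=1+\ell'(\zeta)$. Put $p=-\sigma=-(x-\zeta)\p_x\sigma^-$ in the lenses and $p=0$ elsewhere. If $u^0(x)=\int_0^x(v\sigma)_{|t=0}$ is bounded and $u=u^0+\int_0^t\p_x\sigma$, then $(v,u,p)$ is a strong solution on $[0,1]$.
\end{lem}

\begin{proof}
The function $\sigma$ is continuous, and $q:=v(\sigma+p)$ equals $\p_tv$. The identity $\p_tq=\p_x^2\sigma$ holds inside and outside the lenses, and both $q$ and $\p_x\sigma$ are continuous across a left boundary. There we also have $\p_x^2\sigma^-=\p_t\sigma^-=-\zeta'\p_x\sigma^-$. The last condition in \eqref{eq:jump} therefore reads $\p_x\sigma^+-\p_x\sigma^-+b\zeta'\sigma^+=0$, which is the Rankine--Hugoniot condition on the right boundary. Thus $\p_tq=\p_x^2\sigma=\p_t\p_xu$ in distributions. Since $q=\p_xu$ at $t=0$, we get $q=\p_xu$, and \eqref{eq:NS} follows.
\end{proof}

Let us describe the mechanism informally. Let $G$ be the heat kernel, extended by $0$ for $t\leq0$, and let $P=\int_0^tp$ be the pressure impulse. If $v^f$ solves the unconstrained equations with the same data as $v$, then to leading order
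\[
\ln v^f\simeq\ln v+G*p-P,
\]
where the convolution is in space and time. So $v^f$ avoids congestion if $G*p>P$ near the lenses. Now
\be\label{eq:mass}
\int_0^\infty G\Big(\frac\xi c,\xi\Big)d\xi=1,\qquad\int_0^\infty\xi\,G\Big(\frac\xi c,\xi\Big)d\xi=\frac2c .
\ee
Hence the heat potential of a thin lens moving at speed $c$ reproduces its own impulse, up to an error of relative size $1/c$. If $c$ is large, this deficit is covered by an earlier lens which is only half as strong. An infinite chain of lenses can thus grow out of nothing. The proof has three steps.
\begin{enumerate}
\item We build a solution $\bs$ of the heat equation, flat at the origin, whose zero set contains infinitely many arcs of prescribed speed. At each scale there are $N$ arcs, giving a gain $2^N$. The change of scale needed to separate two groups of arcs costs only $e^{o(N)}$.
\item We insert a lens of prescribed width along each arc, and solve \eqref{eq:free}--\eqref{eq:jump} near $\bs$ by a fixed point argument. The datum $v^0$ is an unknown: it is chosen so that each particle reaches $v=1$ exactly when it meets a lens. We then prove that $v^0$ is $C^\infty$.
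\item We prove that the unconstrained solution with these data satisfies $v^f>1$ for $t>0$.
\end{enumerate}

\begin{rmk}[Consequences]
Both solutions are continuous and satisfy the energy equality, so that neither a collision law nor an energy inequality can exclude one of them. The passage to Eulerian variables is bi-Lipschitz, hence they also give two planar solutions of the model of \cite{LM} in any dimension. Finally, one point of contact is the least possible for branching at $t=0$: if $\inf v^0>1$, every strong solution solves the unconstrained equations for a short time.
\end{rmk}

\begin{rmk}[What remains open]
Our data do not satisfy the non-degeneracy assumption of \cite{DP2}, and $\p_xu^0$ changes sign infinitely often near $0$. We do not know whether strong solutions are unique when $u^0$ is piecewise monotone, nor which solution the singular limits of \cite{LM,BPZ} select.
\end{rmk}

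Sections \ref{sec:profile}, \ref{sec:cong} and \ref{sec:free} carry out the three steps. Two linear estimates are proved in the Appendix.

\subsubsection*{Notation.}
For $0<r<1$ and $n\geq n_0$ we set
\[
w(r)=e^{-|\ln r|^{21/20}},\quad \omega(r)=e^{-|\ln r|^{41/40}},\quad r_n=e^{-n^{21/20}},\quad a_n=w(r_n),\quad N_n=\lfloor n^{3/20}\rfloor .
\]
The integer $n_0$ is always assumed large enough, and $r_*=r_{n_0}$, $a_*=a_{n_0}$. The constants $C,M$ do not depend on $n_0$, and $o(1)$ refers to $n_0\to\infty$, uniformly in all other indices. As $r\to0$, $\omega(r)$ is smaller than any power of $r$, and $w(r)$ is smaller than any power of $\omega(r)$. Moreover
\be\label{eq:scales}
\begin{gathered}
w(Kr)\leq K^{2|\ln r|^{1/20}}w(r)\quad(1\leq K<1/r),\qquad e^{CN_n^5}\leq r_n^{-1},\\
N_n^{1/3}\leq\ln\frac{r_n}{r_{n+1}}\leq\ln\frac{a_n}{a_{n+1}}=o(N_n).
\end{gathered}
\ee
Our weight on $[0,1]\times\R$ is
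\[
W=w(\rho),\qquad\rho(t,x)=r_*\tanh\frac{|x|+\sqrt t}{r_*}.
\]
We write $f\lesssim W^\gamma$ if $|f|\leq C\rho^{-M}W^\gamma$, and $f\lesssim a_n^\gamma$ if $|f|\leq Cr_n^{-M}a_n^\gamma$. Such polynomial losses are absorbed by any decrease of $\gamma$. By \eqref{eq:scales}, the two notations are equivalent where $r_{n+1}/8\leq\rho\leq8r_{n-1}$.

\section{Construction of a reference profile}\label{sec:profile}

We fix the bump $\varphi(z)=\exp\big(-1/(20^{-2}-z^2)\big)\mathbf 1_{|z|<1/20}$ and the constants
\be\label{def:c}
c_1=\frac12\|\varphi\|_{L^2}^2\min_{[1/2,3/2]^2}G,\qquad c=5+\frac4{c_1}\|(\varphi^2)'\|_{L^\infty}.
\ee

\subsection{The profile at one scale}

Let $Q_j=[j-\frac12,j+\frac12]\times[j-\frac14,j+\frac14]$ in the $(t,x)$ plane.

\begin{lem}\label{lem:H}
For large $N$ there is a smooth bounded solution $H_N$ of the heat equation on $[0,\infty)\times\R$ with the following properties, uniformly in $1\leq j\leq N$.
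\begin{enumerate}[(i)]
\item $H_N(0,x)=0$ for $|x|\leq\frac1{16}$, and $|\p_x^kH_N(0,x)|\leq C_k\exp(CN^5-|x|/N^{14})$.
\item $|H_N|\leq2$ for $|x|\geq2N^{14}$. For $|x|\leq\frac14$ we have $H_N\geq0$, and $H_N\geq C^{-1}t^{-1/2}$ if $t\geq1$.
\item On $Q_j$ we have $\p_tH_N=E^+-E^-$, where $E^\pm\geq e^{2N^2}$, each derivative of $\ln E^\pm$ is bounded by a power of $N$, and, in every $C^k(Q_j)$,
\[
\frac{\ln(E^+/E^-)}{c(2N+2j-1)}-c(t-j)+(x-j)\longrightarrow0\quad\text{as }N\to\infty.
\]
\item If $|x-j|\leq\frac14$ and $|t-j|\geq\frac12$, then $H_N(t,x)\geq\min_\pm H_N(j\pm\frac12,x)-4$.
\end{enumerate}
\end{lem}

\begin{proof}
$\rhd$ \emph{An exponential sum.} Let $k_i=c(N+i)$, $T_i=i$ for $i\leq N$, $T_{N+1}=2N$, and
\[
\gamma_0=e^{-k_0^2/4},\qquad\gamma_i=\gamma_{i-1}e^{-T_i(k_i^2-k_{i-1}^2)}.
\]
Note that $k_i^2-k_{i-1}^2\geq2c^2N$. The function
\[
H_*=\sum_{i=0}^N\frac{2\gamma_i}{k_i^2}e^{k_i^2t}\sinh\big(k_i(i+\tfrac12-x)\big)+\frac{2\gamma_{N+1}}{k_{N+1}^2}e^{k_{N+1}^2t}\cosh(k_{N+1}x)
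\]
solves the heat equation. On $Q_j$, the $i$-th term of $\p_tH_*$ is $\pm\mathsf e_i(1+O(e^{-N}))$, with the sign $+$ exactly when $i\geq j$. Here $\mathsf e_i=\gamma_i\exp(k_i^2t+k_i|x-i-\frac12|)$ for $i\leq N$, and $\mathsf e_{N+1}=\gamma_{N+1}\exp(k_{N+1}^2t+k_{N+1}x)$. On $Q_j$ we have $\mathsf e_{N+1}\leq e^{-N}\mathsf e_N$ and
\[
\Big|\ln\frac{\mathsf e_i}{\mathsf e_{i-1}}-(k_i^2-k_{i-1}^2)(t-i)\Big|\leq3cN\quad(1\leq i\leq N),\qquad
\ln\frac{\mathsf e_j}{\mathsf e_{j-1}}=(k_j+k_{j-1})\big(c(t-j)-(x-j)\big)+\frac c2 .
\]
Since $|t-i|\geq\frac12$ for $i\neq j$ and $c\geq5$, the $\mathsf e_i$ decrease by a factor at least $e^{N}$ at each step away from the pair $\mathsf e_{j-1},\mathsf e_j$. Also $\mathsf e_0\geq e^{6N^2}$. Thus (iii) holds for $H_*$, where $E^+$ and $-E^-$ are the sums of the positive and of the negative terms, and $E^\pm\geq e^{5N^2}$.

For $|x-j|\leq\frac14$, the function $e^{-k_j^2t}\p_tH_*$ increases with $t\in\R$ and changes sign in $Q_j$. As $H_*\to0$ when $t\to-\infty$,
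\be\label{eq:mono}
H_*(\cdot,x)\text{ is negative and decreasing for }t\leq j-\tfrac12,\text{ and increasing for }t\geq j+\tfrac12 .
\ee
For $|x|\leq\frac14$ all the terms of $H_*$ are positive, and $H_*(0,x)\leq e^{-N^2}$ because $\ln\gamma_i\leq-c^2N^2/4-c^2Ni^2$. The last term dominates the sum of the others when $t=0$ and $|x|\geq CN^3$, because $\gamma_{N+1}\geq e^{-CN^3}$. It also does so on the whole line when $t=3N$, because then $\gamma_{N+1}e^{k_{N+1}^2t}\geq e^{4c^2N^2}\gamma_ie^{k_i^2t}$ for $i\leq N$, while $k_i(i+\frac12)\leq3cN^2$.

\medskip
$\rhd$ \emph{Periodization.} Let $R=N^4$. Multiply $H_*(0,\cdot)$ by a cut-off with values in $[0,1]$, equal to $1$ for $\frac14\leq|x|\leq R-1$, and vanishing for $|x|\leq\frac18$ and $|x|\geq R-\frac12$. Extend the product from $[-R,R]$ by odd reflections about $\pm R$. We obtain a $4R$-periodic function $f$ with zero mean. Each derivative of $f$, and the sum of the moduli of its Fourier coefficients, is $O(e^{CN^5})$. The function $H^0=G(t)*f$ solves the homogeneous Dirichlet problem on $(-R,R)$.

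The difference $f-H_*(0,\cdot)$ is bounded by $e^{-N^2}$ for $|x|\leq R-1$, and by $e^{CN|x|}$ elsewhere. Hence $|H^0-H_*|\leq2e^{-N^2}$ on $[0,3N]\times[-\frac R2,\frac R2]$. On $[-R,R]$, the negative part of $f$ is supported in $|x|\leq CN^3$ and is at most $e^{CN^4}$. Since the Dirichlet kernel is bounded by $G$, we get $H^0(3N,x)\geq-e^{-N^2}$ for $\frac R2\leq|x|\leq R$. By the maximum principle, $H^0\geq-2e^{-N^2}$ on $[3N,\infty)\times[-R,R]$.

\medskip
$\rhd$ \emph{Localization.} Let $D=N^{14}$, $\Omega=G(D)*\mathbf 1_{[-D,D]}$ and $H^1=G(t)*(f\Omega)$. For $t\leq D$,
\[
\begin{aligned}
|H^1-H^0|&\leq e^{CN^5}G(t+D)*\mathbf 1_{|x|>D}\leq e^{-N^2}&&\text{if }|x|\leq R,\\
|H^1|&\leq e^{CN^5}G(t+D)*\mathbf 1_{|x|<D}\leq e^{-N^2}&&\text{if }|x|\geq2D.
\end{aligned}
\]
The frequencies of $f$ have modulus at least $1/R$, and $|\hat\Omega(\xi)|\leq2De^{-D\xi^2}$. So for $t\geq D$ and all $x$,
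\[
|H^1|\leq e^{CN^5}\sup_{|\xi_0|\geq1/R}\int_\R e^{-t\xi^2-D(\xi-\xi_0)^2}d\xi\leq e^{CN^5-N^6/2}\,t^{-1/2}.
\]
In particular $H^1\geq-e^{-N}(1+t)^{-1/2}$ on $\{x=\pm\frac14\}$ and on $\{t\geq3N,\ |x|\leq R\}$.

\medskip
$\rhd$ \emph{Conclusion.} Fix $\beta\in C_c^\infty(\R;[0,1])$, equal to $0$ on $[-\frac1{16},\frac1{16}]$ and to $1$ near $\pm\frac14$. Set $B=G(t)*\beta$ and $H_N=H^1+B$. Then (i) is clear. Since $B(t,\pm\frac14)\geq C^{-1}(1+t)^{-1/2}$, the maximum principle gives $H^1+B/2\geq0$ for $|x|\leq\frac14$, and (ii) follows. On $[0,3N]\times[-\frac R2,\frac R2]$ we have $|H_N-H_*|\leq2$. The derivatives of $H_N-H_*$ are therefore bounded on $Q_j$, and (iii) follows by adding $\p_t(H_N-H_*)$ to $E^+$. For $t\leq3N$, (iv) follows from \eqref{eq:mono}. For $t\geq3N$ it follows from $H_N(t,x)\geq-1$ and $H_N(j-\frac12,x)\leq2$.
\end{proof}

\subsection{Superposition of the scales}

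To treat both theorems at once, we allow a far field $v_*\geq1$, $\sigma_*$ such that, for every $k$,
\be\label{hyp:far}
\|v_*\|_{C^k(\R)}+a_*^{-1.6}\|\sigma_*\|_{C^k(\R)}\leq C_k,\qquad(v_*,\sigma_*)=(1,0)\quad\text{for }|x|\leq1/r_* .
\ee
For Theorem \ref{thm:main} we simply take $(v_*,\sigma_*)=(1,0)$. Fix a smooth $\psi\geq0$, equal to $0$ for $|x|\leq1$ and to $e^{-|x|}$ for $|x|\geq2$. On $[0,1]\times\R$ we define
\[
\Theta_n=a_nH_{N_n}\Big(\frac t{r_n^2},\frac x{r_n}\Big),\qquad
\bar\theta=\sum_{n\geq n_0}\Theta_n+\int_0^tG(t')*(\sigma_*+a_*^{0.9}\psi)\,dt',\qquad\bs=\p_t\bar\theta .
\]
The function $\bs$ solves the heat equation. For $1\leq j\leq N_n$, let $Q_{n,j}=J_{n,j}\times I_{n,j}$ be the image of $Q_j$ under $(t,x)\mapsto(r_n^2t,r_nx)$. Later boxes lie further to the right. The \emph{rescaled variables} of $Q_{n,j}$ are $t/r_n^2-j$ and $z=x/r_n-j$.

\begin{prop}\label{prop:profile}
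\begin{enumerate}[(a)]
\item The function $\bar\theta$ and each of its derivatives are $\lesssim W^{0.9}$. They are $\lesssim a_n$ on $Q_{n,j}$, and $\lesssim a_*^{1.6}$ for $|x|\geq1/r_*$.
\item The zero set of $\bs$ in $Q_{n,j}$ is a graph $t=\bt(x)$, $x\in I_{n,j}$. In rescaled variables it is the graph of $z/c+o(1)$, in every $C^k$. Moreover
\[
\frac{\bs(t,x)}{t-\bt(x)}\geq2a_n\quad\text{on }Q_{n,j},\qquad\bar\kappa(x):=-\p_x\bs(\bt(x),x)\geq a_n .
\]
\item We have $\bar\theta(t,x)+W(0,x)^{0.9}\geq W(t,x)^{1.1}$ everywhere, and
\[
\bar\theta(t,x)-\bar\theta(\bt(x),x)\geq W(t,x)^{1.1}\qquad\text{for }x\in I_{n,j},\ t\notin J_{n,j}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\p^k$ be any derivative of order $k$. By Lemma \ref{lem:H}(i),
\be\label{eq:Th1}
|\p^k\Theta_m|\leq C_k\,a_mr_m^{-1-2k}e^{-|x|}.
\ee
Let $m<n$, $K=r_m/r_n$ and $|x|+\sqrt t\leq2N_nr_n$. The datum of $\Theta_m$ vanishes for $|x|\leq r_m/16$. By \eqref{eq:scales}, $a_m\leq K^{N_n}a_n$ and $K$ exceeds any fixed power of $N_n$. Hence
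\be\label{eq:Th2}
|\p^k\Theta_m|\leq C_k\,a_mr_n^{-2k}\exp\Big(CN_n^5-\frac{K^2}{CN_n^2}\Big)\leq C_k\,\frac{a_nr_n^{-2k}}K .
\ee
At a given point, let $n$ be the largest index with $|x|+\sqrt t\leq r_n$, or $n=n_0$ if there is none. Using \eqref{eq:Th1} for $m\geq n$ and \eqref{eq:Th2} for $m<n$, we find $\sum_m|\p^k\Theta_m|\lesssim W$. The contributions of $\sigma_*$ and $\psi$ carry a factor $e^{-1/(Ct)}$ when $|x|\leq\frac12$. They are therefore $\lesssim W^{1.6}$ and $\lesssim W^{0.9}$ respectively, and $O(a_n^2)$ near $Q_{n,j}$. The bound for $|x|\geq1/r_*$ follows from the exponential decay of all terms other than that of $\sigma_*$.

(b) By Lemma \ref{lem:H}(ii),
\be\label{eq:Th3}
\sum_{m>n}|\Theta_m|\leq2\sum_{m>n}a_m\leq a_n\qquad\text{for }|x|\geq r_n/2 .
\ee
Together with \eqref{eq:Th2} and interior estimates for the heat equation, this shows that $(\bar\theta-\Theta_n)/a_n$ is bounded in every $C^k$ on the rescaled box. So $r_n^2\bs/a_n=E^+-E^-$ as in Lemma \ref{lem:H}(iii), now with $E^\pm\geq e^{N_n^2}$. We conclude by the implicit function theorem and the inequality $|E^+-E^-|\geq e^{N_n^2}|\ln(E^+/E^-)|$. If $t_\pm$ are the endpoints of $J_{n,j}$, the same inequality gives
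\be\label{eq:Th4}
\bar\theta(t_\pm,x)-\bar\theta(\bt(x),x)\geq a_ne^{N_n^2}/32\qquad(x\in I_{n,j}).
\ee

(c) We claim that if $n\geq n_0$ and $|x|\leq r_n/4$, or if $n=n_0-1$ and $x$ is arbitrary, then
\be\label{eq:Th5}
a_{n+1}+\sum_{n_0\leq m\leq n}\Theta_m(t,x)\geq2W(t,x)^{1.1}.
\ee
All the terms are non-negative by Lemma \ref{lem:H}(ii). If $n=n_0-1$ or $t\leq r_n^2$, then $W\lesssim a_{n+1}$. Otherwise, let $m\geq n_0$ be the smallest index with $r_m^2\leq t$; then $W\lesssim a_m$ and $\Theta_m\geq a_mr_m/C$. This proves the claim.

The contribution of $\sigma_*$ and $\psi$ to $\bar\theta$ is at least $-W^{1.5}$. Given $x\neq0$, take the largest $n$ allowed in \eqref{eq:Th5}. Then $|x|>r_{n+1}/4$, so that $W(0,x)^{0.9}\geq a_{n+1}+\sum_{m>n}|\Theta_m|$ by \eqref{eq:Th1}. This gives the first inequality, which extends to $x=0$ by continuity. For the second, Lemma \ref{lem:H}(iv), \eqref{eq:Th2} and \eqref{eq:Th3} yield
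\[
\bar\theta(t,x)\geq\min_\pm\bar\theta(t_\pm,x)-Ca_n+\sum_{m<n}\Theta_m(t,x)-W^{1.5}.
\]
It remains to use \eqref{eq:Th4}, and \eqref{eq:Th5} with $n-1$ in place of $n$.
\end{proof}

\section{Existence of the partially congested solution}\label{sec:cong}

We prescribe the widths of the lenses by
\be\label{def:ell}
\Pi_{n,j}=2^ja_n^3,\qquad\ell(x)=\varphi(z)\Big(\frac{2\,\Pi_{n,j}}{\bar\kappa(x)\bt'(x)}\Big)^{1/2}\quad\text{for }x\in I_{n,j},
\ee
and $\ell=0$ elsewhere. On $I_{n,j}$, $\ell$ and each of its derivatives are $\lesssim a_n$. We also set
\[
\Lambda(x)=\ln v_*(x)+\bar\theta(0,x)+W(0,x)^{0.9},\qquad\cN_{n,j}=\{x\in I_{n,j},\ |t-\bt(x)|\leq a_n^{1/4}\}.
\]
The aim of this section is the following result.

\begin{prop}\label{prop:B}
There is a strong solution $(v,u,p)$ on $[0,1]$ with the following properties.
\begin{enumerate}[(a)]
\item The data are in $C_b^\infty$, with $u^0(x)=\int_0^xv^0\bs(0,\cdot)$ and $\ln v^0=\Lambda$ for $|x|\geq1$. The function $\ln(v^0/v_*)$ and each of its derivatives are $O(W(0,x)^{0.8})$.
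\item We have $\ln(v/v_*)\lesssim W^{0.9}$ and $\p_xu\lesssim W^{0.9}$. Outside the lenses $\sigma-\bs\lesssim W^{1.5}$, and $\sigma(1,\cdot)\in C^{2+1/2}(\R)$.
\item The set $\{p>0\}$ consists of one lens in each $\cN_{n,j}$, with width $\ell$ and $C^\infty$ boundary curves. Outside the sets $\cN_{n,j}$ we have $\ln v\geq W^2$.
\item For $x\in I_{n,j}$ we have $p\lesssim a_n^2$ and $\int_0^1p(t,x)\,dt=(1+o(1))\,\Pi_{n,j}\,\varphi(z)^2$.
\end{enumerate}
\end{prop}

Here the boundedness of $u^0$ itself, hence of $u$, is clear when $\sigma_*=0$. For the only other far field that we use, it is checked in Section \ref{ssec:end}. It plays no role before that point.

\subsection{Reduction to a fixed domain}

Let $\chi$ and $\tilde\chi$ vanish outside the intervals $I_{n,j}$, and be fixed smooth functions of $z$ with values in $[0,1]$ on each of them. We require that $\chi=1$ for $|z|\leq\frac3{20}$ with support in $|z|<\frac15$, and that $\tilde\chi=1$ for $|z|\leq\frac15$ with support in $|z|<\frac14$. Let $\bz=\bt^{-1}$.

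We use coordinates $(s,y)\in[0,1]\times\R$ in which each lens is collapsed onto a part of the \emph{slit}
\[
\Gamma_{n,j}=\{(\bt(y),y):\ |y/r_n-j|\leq\tfrac1{10}\}.
\]
The trace $-$ is taken from $y<\bz(s)$, that is from $s>\bt(y)$, and $[f]=f^+-f^-$. We fix the unknown interface by changing the time variable, so that particle paths remain vertical lines.

The coordinates depend on a parameter $h\in[-1,1]$, which serves only to prove regularity, following an idea of Angenent \cite{Ang}. Set
\[
\sY(y)=y+h\,\omega(r_n)\tilde\chi(y)\quad\text{on }I_{n,j},\qquad\sT=\bt\circ\sY\circ\bz\quad\text{on }\bt(I_{n,j}),
\]
and let $\sY$ and $\sT$ be the identity elsewhere. By Proposition \ref{prop:profile}, the equation $\bs(\bt(x)+\mathcal R,x)=-q$ defines a smooth function $\mathcal R(x,q)$ for $x\in I_{n,j}$ and $|q|\leq a_n^{1.1}$. It satisfies $\mathcal R(x,0)=0$ and $\p_x^i\p_q^k\mathcal R\lesssim a_n^{-k}$.

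To a function $g(s,y)$, which may jump across the slits, we associate
\be\label{def:tx}
\begin{gathered}
t(s)=\sT(s)+\tilde\chi(\zeta)\,\mathcal R(\zeta,g^-(s)),\quad\text{where }\zeta=\sY(\bz(s)),\\
x(s,y)=\sY(y)+\ell(\sY(y))\mathbf 1_{s<\bt(y)},\qquad\sigma=\bs(t,x)+g,
\end{gathered}
\ee
with $t(s)=s$ outside the intervals $\bt(I_{n,j})$, and
\be\label{def:v}
\ln v=\big((1-\chi)\Lambda\big)(\sY(y))-\chi(\sY(y))\,\cJ(y)+\int_0^s\sigma t'\,ds',\qquad\cJ(y)=\int_0^{\bt(y)}\sigma t'\,ds' .
\ee
By construction $\p_t\ln v=\sigma$. Moreover $\sigma^-=0$ where $\tilde\chi(\zeta)=1$, and $v=1$ on both sides of the slits. The remaining equation in \eqref{eq:free} reads
\be\label{eq:g}
\begin{gathered}
\p_sg=A_2\p_y^2g+A_1\p_yg+A_0,\\
A_2=\frac{t'}{v(\p_yx)^2},\qquad A_1=-A_2\frac{\p_y^2x}{\p_yx},\qquad A_0=t'\Big(\big(\tfrac1v-1\big)\p_x^2\bs(t,x)-\sigma^2\Big).
\end{gathered}
\ee

The conditions \eqref{eq:jump} are a singular perturbation of $[\sigma]=[\p_x\sigma]=0$, since $L$ multiplies the highest derivatives. We remove this loss by a change of unknown. Let
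\[
\cE=\bigcup_{n,j}\{s\in\bt(I_{n,j}),\ y<\bz(s)\},\qquad L=\ell(\sY(\bz(s)))\,\mathbf 1_\cE .
\]
Off the slits, $L$ is smooth and locally independent of $y$. We set
\be\label{def:S}
S=g+L\,\p_yg,\qquad\text{that is}\qquad g=\cK_hS:=\int_0^\infty e^{-\xi}S(s,y-\xi L)\,d\xi .
\ee
The operator $1+L\p_y$ is injective on bounded functions on a left half-line. Applying it to \eqref{eq:g}, we find that \eqref{eq:g}, the last two conditions in \eqref{eq:jump} and $g_{|s=0}=0$ are equivalent to
\be\label{eq:S}
\p_sS-\frac1{v_*}\p_y^2S=F\ \text{ off the slits},\qquad[S]=f_0,\qquad[\p_yS]=f_1,\qquad S_{|s=0}=0,
\ee
where
\be\label{def:F}
\begin{aligned}
F&=\big(A_2-\tfrac1{v_*}\big)\p_y^2S+A_1\p_yS+A_0+\p_sL\,\p_yg+L\big(\p_yA_2\,\p_y^2g+\p_yA_1\,\p_yg+\p_yA_0\big),\\
f_0&=\bs(t,\zeta)+L\,\p_x\bs(t,\zeta)-\bs(t,\zeta+L),\\
f_1&=(b-1)\p_yg^-+(b^2-1)(\p_yS^--\p_yg^-)+b\big(\p_x\bs(t,\zeta)+bL\,\p_x^2\bs(t,\zeta)-\p_x\bs(t,\zeta+L)\big).
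\end{aligned}
\ee
In $f_0$ and $f_1$ we have $L=\ell(\zeta)$ and $b=1+\ell'(\zeta)$. We used that $\p_yx^-=1$, $\p_y^2x^-=0$ and $\p_yx^+=b$ on the slits, and that $L\p_y^2g=\p_yS-\p_yg$.

\subsection{The fixed point}

Let $\alpha\in[\frac14,\frac12]$, and denote by $C^\alpha$, $C^{2+\alpha}$ the parabolic H\"older spaces. The \emph{local norm} of a function at a point $X\neq(0,0)$ is its norm on the parabolic ball of centre $X$ and radius $\rho(X)^2$ in $[0,1]\times\R$. If this ball meets a slit, we add the norms on the two sides of the graph of $\bt$. On such a ball $\rho$ and $W$ vary by bounded factors. Let $\cX_\alpha$ be the Banach space of functions which are locally $C^{2+\alpha}$ off the slits, vanish at $s=0$, and satisfy
\[
\|S\|_\alpha:=\sup_XW(X)^{-1.5}\,(\text{local $C^{2+\alpha}$ norm of $S$ at $X$})<\infty .
\]
For $\|S\|_\alpha\leq1$, we compute $F,f_0,f_1$ from $S$ and $g=\cK_hS$, and we call $\cT(h,S)$ the solution of the linear problem \eqref{eq:S} with these right-hand sides.

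\begin{lem}\label{lem:contr}
On the unit ball of $\cX_\alpha$, the norms of $\cT(h,S)$ and of $D_S\cT(h,S)$ are $o(1)$, uniformly in $h$ and $\alpha$. If $\frac14\leq\alpha'<\alpha$, then $\cT$ is $C^\infty$ in $(h,S)$ with values in $\cX_{\alpha'}$, and each derivative is bounded independently of $n_0$.
\end{lem}

\begin{proof}
All estimates are meant in local norms. By Lemma \ref{lem:K}, $g\lesssim W^{1.5}$ in $C^{2+\alpha}$. Hence $t-\sT\lesssim a_n^{0.5}$ in $C^{1+\alpha/2}(\bt(I_{n,j}))$. We have $\rho\geq r_n/4$ whenever $s\in J_{n,j}$ or $y\in I_{n,j}$. It follows that $t-s$ is $O(\omega(\rho)^{1/2})$ in $C^{1+\alpha/2}$, and that $x-y$ and $L$ are $O(\omega(\rho)^{1/2})$ with each of their derivatives. By Proposition \ref{prop:profile}(a), $\sigma\lesssim W^{0.9}$ in $C^{2+\alpha}$, and $\ln(v/v_*)\lesssim W^{0.9}$ in Lipschitz norm.

We also need $\p_yv$, but only on $\cE$. At a point of $\cE$ with $y\in I_{n,j}$ we have $s>\bt(y)$, because later boxes lie further to the right. When we differentiate \eqref{def:v} there, the dependence of $\bt$ on $y$ produces the term
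\[
\bt'\,t'\,\big((1-\chi(\sY))\sigma^+-\sigma^-\big),
\]
evaluated on the graph. This term vanishes. Indeed $\sigma^-=0$ on the support of $\chi(\sY)$, while $\chi(\sY)=1$ on the slit and $\sigma^+=\sigma^-$ off the slit. The other terms are smooth, or are integrals of $\sigma t'$ and $t'\p_y\sigma$ with smooth coefficients. Thus $\p_y\ln(v/v_*)\lesssim W^{0.9}$ in Lipschitz norm on $\cE$.

Consequently $A_0\lesssim W^{1.6}$ in $C^\alpha$, and the same holds for $\p_yA_0$ on $\cE$. Here we use the last bound of Proposition \ref{prop:profile}(a) where $v_*\neq1$. Every other term of $F$ is a derivative of order at most two of $S$ or $g$, multiplied by a coefficient which is $\lesssim\omega(\rho)^{1/2}$ in $C^\alpha$. Since $L$ and $b-1$ are $\lesssim a_n$ on $\Gamma_{n,j}$, we obtain
\be\label{eq:Fbound}
F\lesssim\omega(\rho)^{1/2}W^{1.5}\ \text{ in }C^\alpha,\qquad f_0\lesssim a_n^2\ \text{ in }C^{1+\alpha/2},\qquad f_1\lesssim a_n^2\ \text{ in }C^{(1+\alpha)/2}.
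\ee
Moreover $F$ is continuous off the slits, and $f_0,f_1$ vanish near their endpoints.

The map $(h,g,S)\mapsto(F,f_0,f_1)$ is made of products, traces on fixed curves, integrals along fixed vertical segments, and compositions with smooth functions. It is therefore smooth. Its derivatives also satisfy \eqref{eq:Fbound}: a derivative in $h$ costs at most a polynomial factor, a variation of $g$ or $S$ of size $W^{1.5}$ obeys the same bounds as $g$ or $S$, and it changes $t$ by $\lesssim a_n^{0.5}$. Since $\omega(\rho)^{1/2}\rho^{-M}=o(1)$ for every $M$, the lemma follows from Proposition \ref{prop:lin} and Lemma \ref{lem:K}.
\end{proof}

Thus $\cT(h,\cdot)$ has a unique fixed point $S_h$ in the unit ball of $\cX_\alpha$. It does not depend on $\alpha$, and $\|S_h\|_{1/2}=o(1)$.

\subsection{Smoothness of the initial data}

We add the index $h$ to the functions associated with $S_h$. We set $\tau=t_0\circ\bt$, so that the left boundaries of the lenses are the curves $t=\tau(x)$.

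\begin{lem}\label{lem:smooth}
The functions $\tau$ and $\cJ_0$ are $C^\infty$ on $\{|z|<\frac15\}\subset I_{n,j}$, and $|\cJ_0^{(k)}|\leq C_ka_n^{0.85}$ there.
\end{lem}

\begin{proof}
We first show that $h\mapsto S_h$ is smooth, by the argument for contractions on a scale of Banach spaces \cite{VvG}. For $\alpha<\frac12$, Lemma \ref{lem:contr} gives
\[
\|S_h-S_{h'}\|_\alpha\leq2\|\cT(h,S_h)-\cT(h',S_h)\|_\alpha\leq C|h-h'| .
\]
The inverse of $\mathrm{Id}-D_S\cT$ has norm at most $2$ in each space. By Taylor's formula, the difference quotients of $S_h$ therefore converge for any smaller exponent, to $(\mathrm{Id}-D_S\cT)^{-1}\p_h\cT$. Suppose that $S_h$ is $C^k$ in $h$ in all the spaces $\cX_\alpha$, $\alpha<\frac12$. Then
\[
\p_h^kS_h=D_S\cT(h,S_h)\,\p_h^kS_h+Z_k(h),
\]
where $Z_k$ involves only derivatives of $S_h$ of lower order, and is thus $C^1$ in these spaces. The same argument applies to this linear equation. By induction $h\mapsto S_h$ is $C^\infty$ in each $\cX_\alpha$, $\alpha<\frac12$, with bounds independent of $n_0$. Hence $t_h$ and $\cJ_h$ are smooth in $h$, and $\p_h^k\cJ_h\lesssim a_n^{0.9}$ on $I_{n,j}$.

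Next we identify $S_h$. The map $\Phi=(\sT,\sY)$ preserves horizontal lines, vertical lines and the graphs of $\bt$. If we insert $g_0\circ\Phi$ in \eqref{def:tx}--\eqref{def:v} with the parameter $h$, we obtain $t_0,x_0,\sigma_0,v_0$ composed with $\Phi$. This is the same solution of \eqref{eq:free}--\eqref{eq:jump} in other coordinates. The corresponding unknown \eqref{def:S} is
\[
S_0\circ\Phi+(\sY'-1)\,(S_0-g_0)\circ\Phi .
\]
Outside the support of $\ell$ we have $[S_0]=[\p_yS_0]=0$, and then $[\p_y^2S_0]=0$ by \eqref{eq:g}. So this function has no jump off the slits. It lies in the unit ball of $\cX_{1/2}$, because $\|S_0\|_{1/2}=o(1)$ and $\Phi-\mathrm{Id}=O(\omega(\rho)^{1/2})$ with its derivatives. By uniqueness it equals $S_h$. For $|y/r_n-j|\leq\frac15$ we deduce
\[
\cJ_h(y)=\cJ_0\big(y+h\,\omega(r_n)\big),\qquad t_h(\bt(y))=\tau\big(y+h\,\omega(r_n)\big).
\]
Thus $\cJ_0$ and $\tau$ are smooth, and $\omega(r_n)^k\cJ_0^{(k)}\lesssim a_n^{0.9}$. The bound follows since $a_n$ is smaller than any power of $\omega(r_n)$.
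\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}

We take $h=0$ and drop the index. The map $(s,y)\mapsto(t,x)$ opens each slit into a lens, and $(\sigma,v)$ solves \eqref{eq:free}--\eqref{eq:jump} outside the lenses, with $\sigma_{|t=0}=\bs_{|t=0}$. By Proposition \ref{prop:profile},
\[
\kappa:=-\p_x\sigma^-=(1+o(1))\,\bar\kappa>0,\qquad\tau'=(1+o(1))\,\bt' .
\]
The datum is given by $\ln v^0(y+\ell(y))=(1-\chi(y))\Lambda(y)-\chi(y)\cJ(y)$. By Lemma \ref{lem:smooth} it satisfies the bounds in (a) for $x\neq0$. These bounds show that it is also smooth at $0$. The bounds in (b) were obtained in the proof of Lemma \ref{lem:contr}.

Let us check the constraint. We write $\ln v=(1-\chi)\Lambda_1+\chi\Lambda_2$, with
\[
\Lambda_1=\Lambda(y)+\int_0^s\sigma t'\,ds',\qquad\Lambda_2=\int_{\bt(y)}^s\sigma t'\,ds' .
\]
Since $\sigma t'-\bs(s,y)\lesssim W^{1.4}$, Proposition \ref{prop:profile}(c) gives $\Lambda_1\geq\frac12W^{1.1}$ everywhere, and $\Lambda_2\geq\frac12W^{1.1}$ for $y\in I_{n,j}$, $s\notin J_{n,j}$. In $Q_{n,j}$ we have $\p_s(\sigma-\bs(s,y))\lesssim a_n^{1.4}$ on both sides of the graph. On the support of $\chi$ the traces are $\sigma^-=0$ and $\sigma^+=-L\kappa\leq0$. Proposition \ref{prop:profile}(b) then yields
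\[
\frac{\sigma}{s-\bt(y)}\geq a_n,\qquad\text{hence}\qquad\Lambda_2\geq\tfrac14a_n(s-\bt(y))^2 .
\]
So $v\geq1$, and Lemma \ref{lem:suff} provides the solution. At the points of $Q_{n,j}$ whose image is outside $\cN_{n,j}$ we have $|s-\bt(y)|\geq a_n^{1/3}$. This proves (c).

Finally, $p=\kappa\,(x-\zeta)\lesssim a_n^2$ in the lens, and
\[
\int_0^1p(t,x)\,dt=\int_{\zeta_x}^x\kappa(\zeta)\tau'(\zeta)(x-\zeta)\,d\zeta,\qquad\text{where }\zeta_x+\ell(\zeta_x)=x .
\]
Since $\ell'=o(1)$, we have $x-\zeta_x=(1+o(1))\ell(x)$. On this interval $\kappa\tau'=(1+o(1))(\bar\kappa\bt')(x)$. Now (d) follows from \eqref{def:ell}.\qed

\section{The free solution and the proof of the theorems}\label{sec:free}

We recall the classical theory of \eqref{eq:free} on the whole line. If initially $\ln v\in C^\alpha(\R)$ and $\sigma\in C^{2+\alpha}(\R)$, Schauder theory \cite{LSU} gives a local solution, which is smooth if the data are in $C_b^\infty$. It persists as long as $\sigma$ is bounded. Indeed, the equation is then uniformly parabolic, so that $\sigma$ is H\"older continuous \cite{KS}, and so is $v$.

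Let $(\sigma^f,v^f)$ be the solution with data $(\bs(0,\cdot),v^0)$, where $v^0$ is given by Proposition \ref{prop:B}. By the maximum principle it exists on $[0,1]$, with $|\sigma^f|\leq Ca_*^{0.9}$. Together with $u^f=u^0+\int_0^t\p_x\sigma^f$, it solves the mass and momentum equations with zero pressure. We shall prove the following.

\begin{prop}\label{prop:A}
We have $v^f>1$ on $(0,1]\times\R$.
\end{prop}

\subsection{Comparison with a heat potential}

Let $P=\int_0^tp$ and $\phi=\int_0^t(\sigma^f-\sigma)$. Let $\phi_0=G*p\geq0$ be the solution of $\p_t\phi_0-\p_x^2\phi_0=p$ with zero data, and set $\phi_1=\phi-\phi_0$. Then
\be\label{eq:vf}
\p_x\phi=u^f-u,\qquad\ln v^f=\ln v+\phi_0-P+\phi_1 .
\ee

\begin{lem}\label{lem:phi1}
We have $|\phi_1(t,x)|\leq W(t,0)^{3.25}$ on $(0,1]\times\R$.
\end{lem}

\begin{proof}
From $\p_t\phi=\p_xu^f/v^f-\p_xu/v+p$ we get
\[
\p_t\phi_1-\frac1{v^f}\p_x^2\phi_1=f:=\Big(\frac1v-1\Big)\p_x^2\phi_0+(\p_xu+\p_x^2\phi_0)\Big(\frac1{v^f}-\frac1v\Big).
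\]
By \eqref{eq:vf}, $|1/v^f-1/v|\leq C(\phi_0+P+|\phi_1|)$. Fix $t_1\in(0,1]$, and let $r=\rho(t_1,0)$ and $a=w(r)$. All norms below are taken on $(0,t_1)\times\R$. We multiply the equation by $e^{-|x-x_0|}v^f\p_t\phi_1$ and integrate. Gronwall's lemma and the embedding $H^1\subset L^\infty$ give
\be\label{eq:energy}
\|\phi_1\|_{L^\infty}\leq C\sup_{x_0}\big\|e^{-|x-x_0|/2}f\big\|_{L^2}.
\ee
The lenses which start before $t_1$ have $r_n\leq4r$. They lie in $|x|\leq r^{0.999}$, and their area is $\lesssim a_n$. Proposition \ref{prop:B}(d) and the energy estimates for the heat equation give
\[
\|p\|_{L^2}+\|\p_x^2\phi_0\|_{L^2}+\|\phi_0\|_{L^2\cap L^\infty}+\|P\|_{L^2\cap L^\infty}\leq a^{2.49}.
\]
Let $x_1=r^{0.99}$ if $t_1\leq r_*^2$, and $x_1=1/r_*$ otherwise. For $|x|\leq x_1$, Proposition \ref{prop:B}(b) gives $|1/v-1|+|\p_xu|\leq a^{0.8}$. For $|x|\geq x_1$ we have $P=0$, and the Gaussian decay of $G$ bounds the $L^2$ norms of $\phi_0$ and $\p_x^2\phi_0$ by $\exp(-r^{-0.01})\leq a^4$. Since $\|\p_xu\|_{L^\infty}=o(1)$, the right-hand side of \eqref{eq:energy} is at most $Ca^{3.29}+o(1)\|\phi_1\|_{L^\infty}$. As $\phi_1$ is bounded, the lemma follows.
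\end{proof}

\subsection{Amplification along the chain}

\begin{lem}\label{lem:amp}
On $\cN_{n,j}$ we have $\phi_0-P\geq\frac14c_1\Pi_{n,j}$.
\end{lem}

\begin{proof}
If the statement fails for arbitrarily large $n_0$, we obtain a sequence of indices $(n,j)$ with $n\to\infty$, and of points of $\cN_{n,j}$ where it fails. In the rescaled variables of $Q_{n,j}$, a subsequence of these points converges to some $(z/c,z)$ with $|z|\leq\frac14$. By Proposition \ref{prop:B}(d), $\limsup P/\Pi_{n,j}\leq\varphi(z)^2$ along it.

Restrict the measure $p\,dt\,dx/(r_n\Pi_{n,j})$ to the lens $(n,j)$ and rescale it. By Propositions \ref{prop:profile}(b) and \ref{prop:B}(d), it converges weakly to the measure $\varphi(z')^2dz'$ carried by the line $\{(z'/c,z')\}$. The kernel $G$ is non-negative and lower semicontinuous on $\R^2$. By \eqref{eq:mass} and \eqref{def:c}, the contribution of this lens to $\phi_0/\Pi_{n,j}$ has a lower limit at least
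\[
\int_0^\infty G\Big(\frac\xi c,\xi\Big)\varphi(z-\xi)^2\,d\xi\geq\varphi(z)^2-\frac2c\|(\varphi^2)'\|_{L^\infty}\geq\varphi(z)^2-\frac{c_1}2 .
\]
After a further extraction, either $j\geq2$ along the sequence or $j=1$. If $j\geq2$, then $\Pi_{n,j-1}=\Pi_{n,j}/2$, and the lens $(n,j-1)$ contributes in the limit
\[
\frac12\int_\R G\Big(1+\frac{z-z'}c,\,1+z-z'\Big)\varphi(z')^2\,dz'\geq c_1 .
\]
If $j=1$, we use the lens $(n+1,N_{n+1})$, which shrinks to the point $(-1,-1)$ in the rescaled variables. Its contribution is at least
\[
\frac1C\,\frac{r_{n+1}\Pi_{n+1,N_{n+1}}}{r_n\Pi_{n,1}}=\frac{2^{N_{n+1}-1}}C\,\frac{r_{n+1}}{r_n}\Big(\frac{a_{n+1}}{a_n}\Big)^3,
\]
which tends to $+\infty$ by \eqref{eq:scales}. The other lenses give non-negative contributions. In both cases $\liminf(\phi_0-P)/\Pi_{n,j}\geq c_1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
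We use \eqref{eq:vf} and Lemma \ref{lem:phi1}. On $\cN_{n,j}$ we have $\ln v\geq0$, $\phi_0-P\geq\frac14c_1a_n^3$ and $\phi_1\lesssim a_n^{3.25}$. Elsewhere we have $\ln v\geq W^2$ and $\phi_0\geq0$, while $P+|\phi_1|\leq W^{2.9}$. In both cases $\ln v^f>0$.
\end{proof}

\subsection{Conclusion}\label{ssec:end}

Propositions \ref{prop:B} and \ref{prop:A} give two solutions on $[0,1]$ with the same smooth data and with the properties (i) and (ii). They differ on each lens, where $v=1<v^f$. Also $v^0>1$ for $x\neq0$, by Proposition \ref{prop:B}(c).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(v_*,\sigma_*)=(1,0)$. By \eqref{eq:Th1} and the choice of $\psi$,
\[
|\p^k\bs|\leq C_ka_*^{0.9}e^{-|x|},\qquad\bs(1,x)\geq C^{-1}a_*^{0.9}e^{-|x|}.
\]
With Proposition \ref{prop:B}(a), this shows that the data have limits at $\pm\infty$, and are within $\ep$ of $(1,0)$ in $C^k$ for large $n_0$.

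It remains to continue both solutions beyond $t=1$. Outside the lenses, $q=\sigma-\bs$ satisfies
\[
\p_tq-\frac1v\p_x^2q+(\sigma+\bs)q=\Big(\frac1v-1\Big)\p_x^2\bs-\bs^2=O(a_*^{1.7}e^{-|x|}),\qquad q_{|t=0}=0,
\]
and $|q|\leq a_*^{1.4}$ by Proposition \ref{prop:B}(b). The maximum principle on $\{|x|\geq1\}$ gives $|q(1,x)|\leq Ca_*^{1.4}e^{-|x|}$. The same bound holds for $\sigma^f-\bs$, by the maximum principle on the whole line. Hence both solutions have a positive stress and a specific volume larger than $1$ at $t=1$. We continue them by solving \eqref{eq:free}. The stress stays between $0$ and its maximum at $t=1$. The continuations are therefore global, and the specific volume is non-decreasing in time. They solve \eqref{eq:NS} with $p=0$ for $t\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By mollification and a cut-off, we choose $\hat v,\hat u\in C_b^\infty$ with $\hat v=1$ and $\hat u$ constant near $0$, which satisfy the required inequalities with $\ep/2$ in place of $\ep$. Let $\lambda=a_*^{-0.8}$ and
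\[
v_*(x)=\hat v(x/\lambda),\qquad\sigma_*(x)=\lambda^{-2}(\hat u'/\hat v)(x/\lambda).
\]
Then \eqref{hyp:far} holds for large $n_0$. We apply to both solutions the symmetry
\[
(v,u,p)\mapsto(v,\ \hat u(0)+\lambda u,\ \lambda^2p)(\lambda^2t,\lambda x),
\]
and obtain two solutions on $[0,\lambda^{-2}]$. By Proposition \ref{prop:B}(a), their initial specific volume is $(1+o(1))\hat v$, and it is at least $1$. On the support of $\sigma_*$ we have $v^0/v_*=\exp(a_*^{0.9})+O(e^{-|x|})$. Moreover $\bs(0,\cdot)-\sigma_*=O(a_*^{0.9}e^{-|x|})$. Therefore, uniformly in $x$,
\[
\lambda u^0(\lambda x)=\exp(a_*^{0.9})\big(\hat u(x)-\hat u(0)\big)+O(\lambda^{-1}+\lambda a_*^{0.9})=\hat u(x)-\hat u(0)+o(1).
\]
So the initial velocity is bounded, and the data have the required properties for large $n_0$.
\end{proof}

\appendix

\section{A linear transmission problem}

We use the following facts from Schauder theory \cite[Chapter IV, Theorems 5.1--5.3 and 10.1]{LSU}. Consider the heat equation on a half-line, with zero initial data, a source in $C^\alpha$, and a Dirichlet datum in $C^{1+\alpha/2}$ or a Neumann datum in $C^{(1+\alpha)/2}$, all vanishing near the initial time. It has a unique solution in $C^{2+\alpha}$, which depends boundedly on the data. The same holds for the Cauchy problem with H\"older coefficients, with no vanishing condition, and the corresponding local estimates hold up to the initial time.

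\begin{prop}\label{prop:lin}
There are $M_0$ and $C$ such that the following holds for $\alpha\in[\frac14,\frac12]$. Let $F$ be continuous off the slits, with local $C^\alpha$ norms at most $\rho^{M_0}W^{1.5}$. Let $f_0$ and $f_1$ vanish near the endpoints of the slits, with
\[
\|f_0\|_{C^{1+\alpha/2}(\Gamma_{n,j})}+\|f_1\|_{C^{(1+\alpha)/2}(\Gamma_{n,j})}\leq r_n^{M_0}a_n^{1.5}.
\]
Then \eqref{eq:S} has a unique solution in $\cX_\alpha$, and $\|S\|_\alpha\leq C$.
\end{prop}

\begin{proof}
$\rhd$ \emph{Lifting of the jumps.} For each slit, we solve the heat equation on $\bt(I_{n,j})\times\R$, with zero initial data, source $\tilde\chi(y)\tilde\chi(\bz(s))F$, and jumps $f_0,f_1$ across $y=\bz(s)$. To do so, we set $U^\pm(s,\xi)=S(s,\bz+\xi)\pm S(s,\bz-\xi)$ for $\xi>0$. The problem becomes
\[
\p_sU^\pm-\p_\xi^2U^\pm=\bz'\,\p_\xi U^\mp+F^\pm,\qquad U^-_{|\xi=0}=f_0,\qquad\p_\xi U^+_{|\xi=0}=f_1,
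\]
where $F^\pm$ are the corresponding combinations of the source. These are a Dirichlet and a Neumann problem, coupled by first order terms, and they are solved by iteration on short time intervals. In rescaled variables $\bz$ is bounded in $C^3$ and the time interval is bounded. So the solution $S_{n,j}$ satisfies the $C^{2+\alpha}$ estimate on both sides, with the loss of a fixed power of $r_n$. Off the slit it is $C^{2+\alpha}$ across the curve, because the jumps of $S_{n,j}$, of $\p_yS_{n,j}$ and of the source vanish there.

Let $S^1=\sum_{n,j}\mathbf 1_{Q_{n,j}}\chi(y)\chi(\bz(s))S_{n,j}$. Recall that $v_*=1$ on its support. It has the required jumps, and $F^1=F-(\p_s-\p_y^2)S^1$ vanishes near the slits. If $M_0$ is large, then $\|S^1\|_\alpha\leq1$, and the local $C^\alpha$ norms of $F^1$ are at most $\rho^{20}W^{1.5}$.

\medskip
$\rhd$ \emph{The problem without jumps.} Let $S^2$ solve $\p_sS^2-v_*^{-1}\p_y^2S^2=F^1$ with zero data. We split $F^1$ according to the regions $\rho_k/2<\rho\leq\rho_k$, where $\rho_k=2^{-k}r_*$. By the maximum principle, the $k$-th piece contributes at most $\ep_k=\rho_k^{20}w(\rho_k)^{1.5}$. This contribution solves the homogeneous heat equation with zero data for $|y|,\sqrt s\leq\rho_k/4$. It is thus at most $C\ep_k\exp(-\rho_k^2/(C\rho^2))$ where $\rho\leq\rho_k/16$. We sum over $k$ and use \eqref{eq:scales}, together with
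\[
\sup_{K\geq1}K^{21+3|\ln\rho|^{1/20}}e^{-K^2/C}\leq\rho^{-1}.
\]
This gives $|S^2|\leq C\rho^{19}W^{1.5}$. The local estimates on balls of radius $2\rho^2$ lose at most a factor $C\rho^{-5}$, so that $\|S^2\|_\alpha\leq C$. Then $S=S^1+S^2$ is the desired solution. Uniqueness follows from the maximum principle.
\end{proof}

\section{The operator \texorpdfstring{$\cK_h$}{K}}

\begin{lem}\label{lem:K}
Let $\|S\|_\alpha\leq1$. Then $\cK_hS\lesssim W^{1.5}$ in the local $C^{2+\alpha}$ norms. For $\alpha'<\alpha$ and $k\geq1$, we have $\p_h^k\cK_hS\lesssim W^{1.5}$ in the local $C^{2+\alpha'}$ norms, with constants depending on $k$ and $\alpha-\alpha'$.
\end{lem}

\begin{proof}
For $s\in\bt(I_{n,j})$ we have $L+|\p_sL|\leq r_n^3$ and $|\p_y\ln W|+|\p_y\ln\rho|\leq r_n^{-2}$. The map $(s,y)\mapsto(s,y-\xi L)$ sends $\cE$ into itself, is the identity elsewhere, and has local Lipschitz constant at most $1+\xi$. It changes $W$ and $\rho$ by a factor at most $e^{r_n\xi}$. Hence, for any polynomial $Q$, the operator
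\[
\mathcal I_Qf=\int_0^\infty Q(\xi)e^{-\xi}f(s,y-\xi L)\,d\xi
\]
preserves the bound $f\lesssim W^{1.5}$ in the local $C^\alpha$ norms. Moreover
\be\label{eq:comm}
\p_y\mathcal I_Qf=\mathcal I_Q\p_yf,\qquad\p_s\mathcal I_Qf=\mathcal I_Q\p_sf-\p_sL\;\mathcal I_{\xi Q}\p_yf .
\ee
This proves the first statement. The H\"older seminorm of $\p_y\cK_hS$ in time is controlled by interpolation.

On $\cE$ we have $L=\ell(\bz(s)+h\omega(r_n))$. By \eqref{def:ell} and the form of $\varphi$, each derivative of $\ln L$ in $(h,s)$ is bounded by $C_\delta L^{-\delta}$ on $\{L>0\}$, for every $\delta>0$. On this set $\cK_h$ is the convolution with $L^{-1}e^{-y/L}\mathbf 1_{y>0}$, a kernel of mass one. Differentiating the kernel, we see that $\p_h^k\cK_h$ is a finite sum of operators $A\,\mathcal I_Q$, where $A$ is a product of derivatives of $\ln L$ and $\int_0^\infty Qe^{-\xi}d\xi=0$. We extend these operators by $0$ where $L=0$. In view of \eqref{eq:comm}, it suffices to estimate $A\,\mathcal I_Qf$ in $C^{\alpha'}$ for $f\in C^\alpha$. Indeed $\p_sA$ has the same form as $A$, and $A\,\p_sL$ is smooth and bounded with its derivatives.

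We omit the weight. The cancellation gives $|\mathcal I_Qf|\leq CL^\alpha$, and $\mathcal I_Qf$ is bounded in $C^\alpha$. Consider two points at parabolic distance $d\leq1$, and let $\delta=\alpha-\alpha'$. If $L\leq2d$ at both points, then $|A\,\mathcal I_Qf|\leq Cd^{\alpha'}$ at both. Otherwise $L\geq d$ between them. Then $|A|+|\p_sA|\leq Cd^{-\delta}$ there, and the increment of $A\,\mathcal I_Qf$ is again at most $Cd^{\alpha'}$. The same bounds show that all these derivatives in $h$ tend to $0$ as $L\to0$, which justifies the extension by $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{Bal} P. Ballard, \emph{The dynamics of discrete mechanical systems with perfect unilateral constraints}, Arch. Ration. Mech. Anal. 154 (2000), 199--274.

\bibitem{Ber} F. Berthelin, \emph{Existence and weak stability for a pressureless model with unilateral constraint}, Math. Models Methods Appl. Sci. 12 (2002), 249--272.

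\bibitem{BBCR} F. Bouchut, Y. Brenier, J. Cortes and J.-F. Ripoll, \emph{A hierarchy of models for two-phase flows}, J. Nonlinear Sci. 10 (2000), 639--660.

\bibitem{BPZ} D. Bresch, C. Perrin and E. Zatorska, \emph{Singular limit of a Navier--Stokes system leading to a free/congested zones two-phase model}, C. R. Math. 352 (2014), 685--690.

\bibitem{Bre} A. Bressan, \emph{Incompatibilit\`a dei teoremi di esistenza e di unicit\`a del moto per un tipo molto comune e regolare di sistemi meccanici}, Ann. Scuola Norm. Sup. Pisa 14 (1960), 333--348.

\bibitem{CMPZ} N. Chaudhuri, M. A. Mehmood, C. Perrin and E. Zatorska, \emph{Duality solutions to the hard-congestion model for the dissipative Aw--Rascle system}, arXiv:2402.08295.

\bibitem{DP1} A.-L. Dalibard and C. Perrin, \emph{Existence and stability of partially congested propagation fronts in a one-dimensional Navier--Stokes model}, arXiv:1902.02982.

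\bibitem{DP2} A.-L. Dalibard and C. Perrin, \emph{Local and global well-posedness of one-dimensional free-congested equations}, arXiv:2111.04349.

\bibitem{DM} S. Di Marino and A. R. M\'esz\'aros, \emph{Uniqueness issues for evolution equations with density constraints}, arXiv:1507.02900.

\bibitem{GT} P. Gurevich and S. Tikhomirov, \emph{Uniqueness of transverse solutions for reaction-diffusion equations with spatially distributed hysteresis}, arXiv:1205.3521.

\bibitem{KMW} I. Kim, A. Mellet and J. S.-H. Wu, \emph{Mean field limit for congestion dynamics in one dimension}, arXiv:2405.15714.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, 1968.

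\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{On a free boundary barotropic model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 373--410.

\bibitem{MP} B. Maury and A. Preux, \emph{Pressureless Euler equations with maximal density constraint: a time-splitting scheme}, in Topological Optimization and Optimal Transport, De Gruyter, 2017.

\bibitem{Per} C. Perrin, \emph{Microscopic derivation of the one-dimensional constrained Euler equations}, arXiv:2604.02844.

\bibitem{PZ} C. Perrin and E. Zatorska, \emph{Free/congested two-phase model from weak solutions to multi-dimensional compressible Navier--Stokes equations}, arXiv:1410.0498.

\bibitem{Sch} M. Schatzman, \emph{A class of nonlinear differential equations of second order in time}, Nonlinear Anal. 2 (1978), 355--373.

\bibitem{VvG} A. Vanderbauwhede and S. A. van Gils, \emph{Center manifolds and contractions on a scale of Banach spaces}, J. Funct. Anal. 72 (1987), 209--224.

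\end{thebibliography}

\end{document}
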